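\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hS}{\widehat{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Uniqueness of quasihyperbolic geodesics]
{A short proof of the uniqueness of quasihyperbolic geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 30F45}
\keywords{Quasihyperbolic metric, geodesic, convexity, maximum principle}

\begin{abstract}
We give short proofs of two theorems of Luiro. In a plane domain, two points
are joined by only one quasihyperbolic geodesic if the domain is simply
connected or if their distance is less than $\pi$. We derive this from one
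conformal map and the maximum principle, with no approximation and no
curvature comparison. In $\rn$, small quasihyperbolic balls are strictly
convex and short geodesics are unique. We derive this from the parallelogram
law, and obtain the sharp convexity radius $1$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\rn$, $n\geq2$, be a domain and write
$\delta(z)=d(z,\partial\Omega)$ for $z\in\rn$. The \textit{quasihyperbolic
length} of a rectifiable path $\gamma$ in $\Omega$ and the
\textit{quasihyperbolic distance} of $x,y\in\Omega$ are
\begin{equation*}
l_Q(\gamma)=\int_\gamma\frac{|dz|}{\delta(z)}
\qquad\text{and}\qquad
d_Q(x,y)=\inf_\gamma l_Q(\gamma),
\end{equation*}
where $\gamma$ runs through the rectifiable paths from $x$ to $y$ in $\Omega$.
This metric goes back to Gehring and Palka \cite{GePa}. The infimum is always
attained \cite[Lemma 1]{GeOs}, and the minimizers are called
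\textit{geodesics}. Since $\delta$ need not be differentiable, smooth
Riemannian geometry does not directly say when they are unique.

The following four conjectures arose from the work of V\"ais\"al\"a \cite{Va}
and Kl\'en \cite{Kl1,Kl2}. We list them in the order of \cite{Lu}.

\subsection*{Uniqueness conjecture 1}
For some $c>0$ independent of $\Omega$ and $n$, points with $d_Q(x,y)<c$ are
joined by a single geodesic.

\subsection*{Uniqueness conjecture 2}
For $n=2$ the previous statement holds with $c=\pi$.

\subsection*{Uniqueness conjecture 3}
Any two points of a simply connected plane domain are joined by a single
geodesic.

\subsection*{Convexity conjecture}
For some $c>0$ independent of $\Omega$ and $n$, the balls
$B_Q(x,r)=\{y\in\Omega:d_Q(x,y)<r\}$ with $r<c$ are strictly convex. This
means that $B_Q(x,r)$ contains the open Euclidean segment between any two
distinct points of the corresponding closed ball.

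\medskip

V\"ais\"al\"a \cite{Va} proved the first and the last of these in the plane,
with $c=2$ and $c=1$. Luiro \cite{Lu} obtained all four, with $c=\frac1{50}$
and $c=\frac1{100}$ in $\rn$. We shall prove his theorems in the following
form.

\begin{theorem}\label{ncase}
Let $\Omega\subsetneq\rn$ be a domain and $x,y\in\Omega$. The ball $B_Q(x,r)$
is strictly convex if $0<r\leq1$, and the geodesic from $x$ to $y$ is unique
if $d_Q(x,y)\leq2$.
\end{theorem}

\begin{theorem}\label{planecase}
Let $\Omega\subsetneq\R^2$ be a domain and $x,y\in\Omega$. If $\Omega$ is
simply connected, or if $d_Q(x,y)<\pi$, then the geodesic from $x$ to $y$ is
unique.
\end{theorem}

Section \ref{balls} contains the proof of Theorem \ref{ncase}. Sections
\ref{prelim}--\ref{final}, which use only the definitions from Section
\ref{balls}, contain the proof of Theorem \ref{planecase}.

Luiro's proof of Theorem \ref{planecase} approximates $\partial\Omega$ by
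finite sets and follows pairs of geodesics through the cells of a Voronoi
diagram. The later proofs go through Alexandrov geometry. Herron \cite{He}
showed that the universal cover of a quasihyperbolic plane domain is CAT(0)
and deduced the sharp uniqueness results. Herron and Martin \cite{HeMa} gave a
shorter proof of the CAT(0) property. They approximate the metric by complete
smooth metrics of non-positive curvature, apply the Cartan--Hadamard theorem,
and pass to a Gromov--Hausdorff limit by means of Hejhal's theorem on covering
maps. Recently Ikonen and Pandey \cite{IkPa} proved, again by smooth
approximation, that every quasihyperbolic domain in $\rn$ is CAT(2). They
obtain uniqueness with $c=\pi/\sqrt2$ and convexity with
$c=\arctan(\sqrt2)/\sqrt2\approx0.6755$.

These curvature bounds contain more information than uniqueness, and we
neither use nor recover them. Also, our uniqueness constant $2$ in $\rn$ is
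smaller than $\pi/\sqrt2$. On the other hand, the convexity radius $1$ is best
possible \cite{Kl1}, and for $n\geq3$ it appears to be new. It answers a
question of Kl\'en \cite[Questions 4.10(1)]{Kl2}.

Both of our proofs construct a shorter path between two given ones. For
Theorem \ref{ncase} it is their arithmetic mean. This choice is taken from
\cite{Lu} and from earlier work on convex domains, see \cite{MaVa}. The new
step is the estimate of its length. We encode the mean and the difference of
the two paths in a single path in the punctured plane, whose quasihyperbolic
geometry is given by the logarithm \cite{MaOs}.

For Theorem \ref{planecase}, we map a strip conformally onto the region
between two geodesics and take the image of the middle line. The idea comes
from the inequality of Fej\'er and Riesz \cite{FeRi}, by which a conformal map
of a disk takes each diameter to a curve at most half as long as the boundary
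of the image. Beckenbach \cite{Be} extended that inequality to functions with
subharmonic logarithm, and $1/\delta$ is such a function, a fact which also
underlies \cite{HeMa}. Our main lemma is a strict inequality of this type, and
we prove it directly. To avoid boundary derivatives we apply the maximum
principle to differences, as in the classical treatment of conformal maps onto
domains with rectifiable boundary \cite[Chapter 6]{Po}. The final reduction to
a Jordan curve, and the way in which $\pi$ enters, are as in
\cite[Section 5]{Lu}.

\section{The proof of Theorem \ref{ncase}}\label{balls}

\subsection*{Admissible paths}
We call a Lipschitz path $\gamma:[0,r]\to\Omega$ \textit{admissible} if
$|\gamma'|\leq\delta(\gamma)$ almost everywhere. For almost every $t$ we then
have
\begin{equation}\label{adm}
|\gamma'(t)|\leq|\gamma(t)-a|\quad\text{for all }a\in\rn\setminus\Omega.
\end{equation}
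Geodesics are always parametrized by quasihyperbolic length. They are thus
admissible and satisfy $d_Q(\gamma(s),\gamma(t))=|s-t|$. No further regularity
will be needed.

\medskip

The radius $1$ comes from the following property of the exponential function.

\begin{proposition}\label{exp}
If $z\in\C$ and $|z|\leq r\leq1$, then $\re e^z\geq e^{-r}$. The inequality is
strict if $z$ is not real.
\end{proposition}

\begin{proof}
With $\theta=|\im z|\in[0,r]$ we have
\begin{equation*}
\log\re e^z=\log\cos\theta+\re z
\geq\log\cos\theta-\sqrt{r^2-\theta^2}=:g(\theta).
\end{equation*}
Here $g(0)=-r$. For $0<\theta<r$,
\begin{equation*}
g'(\theta)=\frac{\theta}{\sqrt{r^2-\theta^2}}
-\frac{\sin\theta}{\sqrt{1-\sin^2\theta}}>0,
\end{equation*}
because $\sin\theta<\theta$ and $r\leq1$.
\end{proof}

\begin{theorem}\label{mean}
Let $0<r\leq1$, and let $\gamma_1,\gamma_2:[0,r]\to\Omega$ be different
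admissible paths with $\gamma_1(0)=\gamma_2(0)$. Then the path
$m=\frac12(\gamma_1+\gamma_2)$ lies in $\Omega$ and $l_Q(m)<r$.
\end{theorem}

\begin{proof}
Put $h=\frac12(\gamma_1-\gamma_2)$. We use \eqref{adm} with a point
$a\in\partial\Omega$ nearest to $m(t)$. By the parallelogram law, almost
everywhere
\begin{equation}\label{par}
|m'|^2+|h'|^2=\frac{|\gamma_1'|^2+|\gamma_2'|^2}{2}
\leq\frac{|\gamma_1-a|^2+|\gamma_2-a|^2}{2}=\delta(m)^2+|h|^2.
\end{equation}

Let $T\in(0,r]$ be such that $m([0,T])\subset\Omega$. On $[0,T]$ define the
Lipschitz functions
\begin{equation*}
s(t)=\int_0^t\frac{|m'|}{\delta(m)},\qquad
\varphi(t)=\frac{e^{-s(t)}}{\delta(m(t))},\qquad
\zeta(t)=e^{-s(t)}+i\int_0^t\varphi\,|h'|.
\end{equation*}
As $\delta$ is $1$-Lipschitz,
$(\log\varphi)'=-\big(|m'|+(\delta\circ m)'\big)/\delta(m)\leq0$ almost
everywhere. So $\varphi$ is non-increasing, and since $h(0)=0$, this gives
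$\varphi|h|\leq\im\zeta$. Moreover, $\varphi\,\delta(m)=\re\zeta$ and
$\zeta'=\varphi\,(-|m'|+i|h'|)$. Multiplying \eqref{par} by $\varphi^2$, we
therefore get
\begin{equation*}
|\zeta'|\leq|\zeta|\quad\text{almost everywhere.}
\end{equation*}
Since $\zeta(0)=1$ and $\re\zeta>0$, the principal logarithm satisfies
$|\log\zeta(T)|\leq T\leq r$. Proposition \ref{exp} now yields
\begin{equation}\label{length}
e^{-s(T)}=\re\zeta(T)\geq e^{-r},
\end{equation}
with strict inequality if $\im\zeta(T)>0$.

In particular, $\delta(m(T))=e^{-s(T)}/\varphi(T)\geq e^{-r}\delta(m(0))$. This
bound does not depend on $T$, so there is no first time at which $m$ reaches
$\partial\Omega$. Hence $m$ lies in $\Omega$ and we may take $T=r$. Finally,
$h$ is not constant, so $\im\zeta(r)>0$ and \eqref{length} gives
$l_Q(m)=s(r)<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ncase}]
Let $0<r\leq1$ and $K=\{z\in\Omega:d_Q(x,z)\leq r\}$. This set is closed in
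$\rn$, since $d_Q(x,\cdot)$ is continuous in $\Omega$ and
$d_Q(x,z)\geq\log(\delta(x)/\delta(z))$ by \cite[Lemma 2.1]{GePa}. Every point
of $K$ is the endpoint of an admissible path on $[0,r]$ starting from $x$,
namely a geodesic followed by a constant path. By Theorem \ref{mean}, the
midpoint of two distinct points of $K$ lies in $B_Q(x,r)$. Being closed, $K$
is therefore convex. Each inner point of a segment in $K$ is the midpoint of
two distinct points of that segment, so it lies in $B_Q(x,r)$. This proves the
strict convexity.

Suppose next that $\gamma_1,\gamma_2:[0,2r]\to\Omega$, $r\leq1$, are different
geodesics from $x$ to $y$. Consider their first halves and their reversed
second halves. If the paths in one of these pairs coincide, their mean has
quasihyperbolic length $r$. If not, Theorem \ref{mean} shows that their mean
lies in $\Omega$ and has length less than $r$. The latter case occurs at least
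once, whence $d_Q(x,y)<2r$, a contradiction.
\end{proof}

\section{Preliminaries for plane domains}\label{prelim}

From now on we identify $\R^2$ with $\C$.

\subsection*{The strip}
Let $S=\{w\in\C:|\im w|<1\}$, and let $\hS$ be the closed strip together with
its two ends $-\infty$ and $+\infty$. The map $w\mapsto\tanh(\pi w/4)$, which
is conformal in $S$, identifies $\hS$ with the closed unit disk. Thus every
continuous real function on $\hS\setminus S$ extends, by the Poisson integral,
to a function continuous on $\hS$ and harmonic in $S$. A real translation
$w\mapsto w+\tau$ extends to a homeomorphism of $\hS$ which fixes both ends.

\subsection*{Jordan domains}
The \textit{Jordan domain} bounded by a Jordan curve is the bounded component
$D$ of its complement. The curve has winding number $\pm1$ about each point of
$D$. By the theorems of Riemann and Carath\'eodory \cite[Theorem 2.6]{Po},
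there is a homeomorphism of the closed unit disk onto $\overline D$ which is
conformal in the open disk. Any two distinct points of the unit circle can be
moved to $-1$ and $1$ by an automorphism of the disk. So for distinct
$x,y\in\partial D$ there is a homeomorphism
\begin{equation}\label{riemann}
f:\hS\to\overline D,\quad\text{conformal in }S,\quad
f(-\infty)=x,\quad f(+\infty)=y.
\end{equation}

\section{The main lemma}\label{mainsection}

\begin{lemma}\label{main}
Let $\Omega\subsetneq\C$ be a domain, and let
$\gamma_1,\gamma_2:[0,r]\to\Omega$ be injective admissible paths from $x$ to
$y\neq x$ which meet only at $x$ and $y$. If the Jordan domain $D$ bounded by
$\gamma_1\cup\gamma_2$ is contained in $\Omega$, then $d_Q(x,y)<r$.
\end{lemma}

\begin{proof}
Take $f$ as in \eqref{riemann}. It maps one boundary line of $S$, with the
ends included, onto $\gamma_1$, and the other onto $\gamma_2$. On the line
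corresponding to $\gamma_j$ put $u=\gamma_j^{-1}\circ f$. Along both lines $u$
increases continuously from $u(-\infty)=0$ to $u(+\infty)=r$. Extend $u$ to a
function continuous on $\hS$ and harmonic in $S$, and let $v$ be its partial
derivative with respect to $\re w$. We claim that
\begin{equation}\label{key}
\frac{|f'(w)|}{|f(w)-a|}<v(w)
\quad\text{for all }w\in S\text{ and }a\in\partial\Omega.
\end{equation}

Fix $a\in\partial\Omega$. Since $a\notin\overline D$, there is a branch
$F=\log(f-a)$ which is continuous on $\hS$ and holomorphic in $S$. Let
$\tau>0$. If $w$ lies on the boundary line corresponding to $\gamma_j$, then
\eqref{adm} gives
\begin{equation*}
|F(w+\tau)-F(w)|
=\bigg|\int_{u(w)}^{u(w+\tau)}\frac{\gamma_j'(t)}{\gamma_j(t)-a}\,dt\,\bigg|
\leq u(w+\tau)-u(w).
\end{equation*}
Thus the function
\begin{equation*}
w\mapsto|F(w+\tau)-F(w)|-\big(u(w+\tau)-u(w)\big)
\end{equation*}
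is non-positive on both boundary lines. It is continuous on $\hS$, vanishes at
$\pm\infty$, and is subharmonic in $S$. By the maximum principle it is
non-positive in $S$. Dividing by $\tau$ and letting $\tau\to0$, we obtain
$|F'|\leq v$ in $S$.

Suppose that $|F'(w_0)|=v(w_0)$ for some $w_0\in S$, and choose
$\lambda\in\C$ with $|\lambda|=1$ and $\lambda F'(w_0)=v(w_0)$. The harmonic
function $v-\re(\lambda F')$ is non-negative and vanishes at $w_0$, so it
vanishes identically. Then $\re(\lambda F')=v\geq|\lambda F'|$, so the
holomorphic function $\lambda F'$ is real, and hence constant. Now $F$ is
affine and bounded in $S$. This forces $F$, and with it $f$, to be constant,
which is impossible. Therefore $|F'|<v$ in $S$, and this is \eqref{key}.

For each real $s$, apply \eqref{key} with $w=s$ and with a point
$a\in\partial\Omega$ nearest to $f(s)$. Integration gives
\begin{equation*}
\int_{-\infty}^{\infty}\frac{|f'(s)|}{\delta(f(s))}\,ds
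<\int_{-\infty}^{\infty}v(s)\,ds=u(+\infty)-u(-\infty)=r.
\end{equation*}
As $\delta$ is bounded on $\overline D$, the restriction of $f$ to
$[-\infty,+\infty]$ is thus a rectifiable path from $x$ to $y$ in $\Omega$, of
quasihyperbolic length less than $r$.
\end{proof}

\section{The proof of Theorem \ref{planecase}}\label{final}

Suppose that $\gamma_1,\gamma_2:[0,r]\to\Omega$ are different geodesics from
$x$ to $y$. Restricting them to the closure of a component of
$\{t:\gamma_1(t)\neq\gamma_2(t)\}$ preserves the hypotheses, so we may assume
that $\gamma_1(t)\neq\gamma_2(t)$ for $0<t<r$. Since $d_Q(x,\gamma_j(t))=t$,
an equality $\gamma_i(s)=\gamma_j(t)$ forces $s=t$. Hence the two paths are
injective and meet only at $x$ and $y$.

Because $d_Q(x,y)=r$, Lemma \ref{main} shows that the Jordan domain bounded by
$\gamma_1\cup\gamma_2$ contains a point $a\notin\Omega$. The closed curve
formed by $\gamma_1$ and the reverse of $\gamma_2$ lies in $\Omega$ and has
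winding number $\pm1$ about $a$. Consequently $\Omega$ is not simply
connected, and by \eqref{adm},
\begin{equation*}
2\pi=\bigg|\int_{\gamma_1}\frac{dz}{z-a}-\int_{\gamma_2}\frac{dz}{z-a}\bigg|
\leq2r=2\,d_Q(x,y).
\end{equation*}
So neither of the two alternative hypotheses holds, and the theorem is proved.
\qed

\medskip

The bound $\pi$ cannot be increased: in $\C\setminus\{0\}$ both unit
semicircles from $1$ to $-1$ are geodesics of length $\pi$.

\begin{thebibliography}{MaOs}

\bibitem[Be]{Be}
E.~F. Beckenbach, \textit{On a theorem of Fej\'er and Riesz},
J. London Math. Soc. \textbf{13} (1938), 82--86.

\bibitem[FeRi]{FeRi}
L. Fej\'er and F. Riesz, \textit{\"Uber einige funktionentheoretische
Ungleichungen}, Math. Z. \textbf{11} (1921), 305--314.

\bibitem[GeOs]{GeOs}
F.~W. Gehring and B.~G. Osgood, \textit{Uniform domains and the
quasi-hyperbolic metric}, J. Analyse Math. \textbf{36} (1979), 50--74.

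\bibitem[GePa]{GePa}
F.~W. Gehring and B.~P. Palka, \textit{Quasiconformally homogeneous domains},
J. Analyse Math. \textbf{30} (1976), 172--199.

\bibitem[He]{He}
D.~A. Herron, \textit{Quasihyperbolic metric universal covers},
Rev. Mat. Iberoam. \textbf{37} (2021), 1277--1306.

\bibitem[HeMa]{HeMa}
D.~A. Herron and G.~J. Martin, \textit{Subharmonic functions, conformal
metrics, and CAT(0)}, arXiv:2011.14456.

\bibitem[IkPa]{IkPa}
T. Ikonen and A. Pandey, \textit{Quasihyperbolic domains are CAT(2)},
preprint (2026), arXiv:2609.24610.

\bibitem[Kl1]{Kl1}
R. Kl\'en, \textit{Local convexity properties of quasihyperbolic balls in
punctured space}, J. Math. Anal. Appl. \textbf{342} (2008), 192--201;
arXiv:0710.2973.

\bibitem[Kl2]{Kl2}
R. Kl\'en, \textit{Local convexity properties of $j$-metric balls},
Ann. Acad. Sci. Fenn. Math. \textbf{33} (2008), 281--293; arXiv:0710.2386.

\bibitem[Lu]{Lu}
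H. Luiro, \textit{On the uniqueness of quasihyperbolic geodesics},
preprint (2015), arXiv:1504.01981.

\bibitem[MaOs]{MaOs}
G.~J. Martin and B.~G. Osgood, \textit{The quasihyperbolic metric and
associated estimates on the hyperbolic metric},
J. Analyse Math. \textbf{47} (1986), 37--53.

\bibitem[MaV\"a]{MaVa}
O. Martio and J. V\"ais\"al\"a, \textit{Quasihyperbolic geodesics in convex
domains II}, Pure Appl. Math. Q. \textbf{7} (2011).

\bibitem[Po]{Po}
Ch. Pommerenke, \textit{Boundary Behaviour of Conformal Maps},
Springer, Berlin, 1992.

\bibitem[V\"a]{Va}
J. V\"ais\"al\"a, \textit{Quasihyperbolic geometry of planar domains},
Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 447--473.

\end{thebibliography}

\end{document}
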